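\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kbp}{\mathcal{K}^b(\operatorname{proj}\Lambda)}
\newcommand{\zainf}{\mathbb{Z}A_{\infty}}
\newcommand{\zainfinf}{\mathbb{Z}A_{\infty}^{\infty}}
\newcommand{\Qt}{\widetilde{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title[AR-components in type $\widetilde A$: a short proof]{A short proof of
the classification of the Auslander-Reiten components of $\kbp$ for a
cluster-tilted algebra of type $\widetilde{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
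We give a short proof of the theorem of Arnesen and Grimeland on the
Auslander-Reiten components of $\kbp$, for $\Lambda$ cluster-tilted of type
$\widetilde A$. The almost split triangles are obtained from an embedding of
$\Lambda$ in a product of matrix algebras, and the components from the
relative position of two lines in a tree.
\end{abstract}

\maketitle

\section{Introduction}

Auslander-Reiten (AR) theory was brought into derived categories by Happel
\cite{Hap88,Hap91}. For a finite dimensional algebra $\Lambda$ over an
algebraically closed field $k$, he showed that every indecomposable object of
the homotopy category $\kbp$ is the end term of an almost split triangle in the
bounded derived category. When $\Lambda$ is gentle, Bekkert and Merklen listed
these objects: they are the string complexes and the band complexes \cite{BM}.

Cluster-tilted algebras of type $\widetilde A$ are gentle \cite{ABCP}, and
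Bastian found a normal form for them up to derived equivalence \cite{Bas}.
Using this normal form, Arnesen and Grimeland determined all the AR-components
of $\kbp$ \cite{AG}. Their proof starts from Bobi\'nski's algorithm for the
almost split triangles \cite{Bob}, which is obtained by translating complexes
into modules over the repetitive algebra. They tabulate the output of the
algorithm for each possible last letter of a string, and then develop a
reduction procedure for strings.

Other descriptions of the almost split triangles have appeared since. Arnesen,
Laking and Pauksztello recover Bobi\'nski's algorithm from a basis of all the
morphisms between indecomposable complexes \cite{ALP}. Opper, Plamondon and
Schroll show that the triangles are given by moving the end points of arcs on a
surface \cite{OPS}; their model builds on this basis and on the calculation of
mapping cones in \cite{CPS}. Jim\'enez Gonz\'alez and Mr\'oz translate
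Bobi\'nski's result into the language of walks in a ribbon graph \cite{JM}.

In this paper we prove the theorem of Arnesen and Grimeland without any of
these descriptions. We use only the list of indecomposables and Happel's
general construction of almost split triangles. The algebra $\Lambda$ embeds in
a product $M$ of full matrix algebras, and for a string or band complex $X$ the
trace form of $M$ gives an exact sequence
\[
0\longrightarrow X\longrightarrow M\otimes_\Lambda X\longrightarrow \nu X
\longrightarrow 0,
\]
where $\nu$ is the Nakayama functor. The middle term is contractible for a
band. For a string, only one module at each of the two ends survives. The
almost split triangles can be read off from this. The components other than the
homogeneous tubes then correspond to pairs of lines in the universal cover of
the quiver, and a central homotopy string is just the shortest path between two
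lines.

Several ingredients have precedents. The formula in Proposition
\ref{prop:string} is the end point rule of \cite{Bob,OPS,JM}; only its proof is
ours. Threads, and the permutation $\rho$ of them, go back to Avella-Alaminos
and Geiss \cite{AAG}, and the tree $G$ below covers Schroll's ribbon graph
\cite{Sch}. The embedding of a gentle algebra in triangular matrices is the
normalization of Burban and Drozd \cite{BD}. The sequence above is an elementary
analogue of the relative Calabi-Yau structures of Brav and Dyckerhoff
\cite{BrD}; see also Gnedin's factorization of $\nu$ for gentle orders
\cite{Gne}. The comparison of strings in Lemma \ref{lem:residue} is in the
spirit of Crawley-Boevey's graph maps \cite{CB}.

The theorem is stated in Section \ref{sec:main}, and Section
\ref{sec:background} fixes notation and recalls the two results we quote. We
study the Nakayama functor in Section \ref{sec:nak}, and find the almost split
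triangles for string complexes in Section \ref{sec:strings}. The classification
is carried out in Section \ref{sec:class} and illustrated in Section
\ref{sec:example}.

\section{Main results}\label{sec:main}

Fix non-negative integers $x,y,x',y'$ such that $r=x+y$ and $s=x'+y'$ are
positive. The quiver $Q$ of Figure \ref{fig:Q} has \emph{base vertices}
$v_0,\dots,v_r$ and $v'_0,\dots,v'_s$, where $v_0=v'_0$ and $v_r=v'_s$, and
arrows $\alpha_i\colon v_{i-1}\to v_i$ and $\beta_j\colon v'_{j-1}\to v'_j$.
For $i\le x$, the arrow $\alpha_i$ is completed to a \emph{triangle} by a new
vertex $A_i$ and arrows $v_i\to A_i\to v_{i-1}$. In the same way $\beta_j$ is
completed by a vertex $A'_j$ for $j\le x'$. The remaining arrows $\alpha_i$ and
$\beta_j$ are called \emph{plain}. Let $\Lambda=kQ/I$, where $I$ is generated
by the paths of length two in these $x+x'$ triangles. This is the normal form
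of \cite{Bas}.

\begin{figure}[ht]
\[
\begin{tikzpicture}[>=stealth,font=\small]
\node (o) at (0,0) {$v_0$};          \node (e) at (9,0) {$v_r$};
\node (a1) at (1.6,0.7) {$v_1$};     \node (b1) at (1.6,-0.7) {$v'_1$};
\node (a2) at (3.3,0.7) {$v_{x-1}$}; \node (b2) at (3.3,-0.7) {$v'_{x'-1}$};
\node (a3) at (5.2,0.7) {$v_x$};     \node (b3) at (5.2,-0.7) {$v'_{x'}$};
\node (a4) at (6.9,0.7) {$v_{x+1}$}; \node (b4) at (6.9,-0.7) {$v'_{x'+1}$};
\node (A1) at (0.3,1.6) {$A_1$};     \node (B1) at (0.3,-1.6) {$A'_1$};
\node (A2) at (4.3,1.8) {$A_x$};     \node (B2) at (4.3,-1.8) {$A'_{x'}$};
\foreach \p/\q in {o/a1,a1/A1,A1/o,a2/a3,a3/A2,A2/a2,a3/a4,
                   o/b1,b1/B1,B1/o,b2/b3,b3/B2,B2/b2,b3/b4}
  \draw[->] (\p)--(\q);
\foreach \p/\q in {a1/a2,b1/b2,a4/e,b4/e} \draw[->,dotted] (\p)--(\q);
\end{tikzpicture}
\]
\caption{The quiver $Q$.}\label{fig:Q}
\end{figure}

A \emph{homotopy string} is a reduced walk in $Q$, that is, a possibly trivial
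path in the arrows and their formal inverses in which no arrow is next to its
own inverse. As in \cite[Section 7]{AG}, it is \emph{central} if either
\begin{itemize}
\item it is trivial, and its vertex lies on two triangles, or
\item it is non-trivial, it starts and ends in base vertices, and its first and
last arrows belong to triangles.
\end{itemize}
Homotopy bands are recalled in Section \ref{sec:hs}. We follow \cite{AG} in
writing $X[m]$ for the complex $X$ with all degrees raised by $m$. Thus the
suspension is $\Sigma=[-1]$. The AR-translate is denoted by $\tau$.

\begin{theorem}[Arnesen--Grimeland]\label{thm:main}
The components of the AR-quiver of $\kbp$ are the following.
\begin{enumerate}[(i)]
\item Homogeneous tubes. Up to shift, there is one for each pair
$(\omega,\lambda)$, where $\omega$ is a homotopy band up to rotation and
inversion, and $\lambda\in k\setminus\{0\}$.
\item If $x=0$, one tube of rank $y$ up to shift. If $x>0$, exactly $x$
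components of type $\zainf$, on whose objects $\tau^{x+y}=[x]$.
\item If $x'=0$, one tube of rank $y'$ up to shift. If $x'>0$, exactly $x'$
components of type $\zainf$, on whose objects $\tau^{x'+y'}=[x']$.
\item If $y+y'>0$, one component up to shift which contains, in a common
degree, the stalk complexes of all the end points of plain arrows. It has type
$\zainfinf$, except in the hereditary case $x=x'=0$, where it is a quotient of
$\zainfinf$.
\item Components of type $\zainfinf$. Up to shift, there is one for each
central homotopy string up to inversion, and it contains the complex of that
string.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{AG}, with the identifications of strings and bands and
the degenerate cases of (iv) written out. In (i), the scalar is non-zero
because it is an eigenvalue of an automorphism.

\section{Background}\label{sec:background}

In this section we describe the non-zero paths of $\Lambda$ and state the two
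results on which the proof depends. Modules are left modules, paths are
composed from right to left, $P_v=\Lambda e_v$, and $D=\Hom_k(-,k)$.

\subsection{Threads}
The \emph{threads} of $Q$ are the paths
\begin{align*}
t_0&=(A_1\to v'_0\to v'_1\to\dots\to v'_s\to A_r),\\
t_i&=(A_{i+1}\to v_i\to A_i)\qquad (0<i<r),
\end{align*}
and the paths $t'_0,\dots,t'_{s-1}$ obtained by exchanging the two sides of
$Q$. A vertex $A_l$ with $l>x$ does not exist and is omitted, so some threads
may be trivial. We put $t_r=t_0$.

Every arrow occurs exactly once in the threads, and the non-trivial paths
outside $I$ are the non-trivial subpaths of the threads. Every vertex occurs
exactly twice. We call an occurrence of a vertex in a thread a \emph{place},
and write $\bar h$ for the other place of the same vertex as $h$. The
projective at this vertex is also written $P_h$. The places of a thread are
ordered \emph{against} its arrows, so that the last vertex is the smallest. For
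$g<h$, right multiplication by the subpath from $h$ to $g$ is then a map
$P_g\to P_h$.

\subsection{Homotopy strings and homotopy bands}\label{sec:hs}
Cut a homotopy string $\omega$ into maximal pieces which are subpaths of
threads or inverses of such. The pieces are its \emph{homotopy letters}, and
their end points are its \emph{nodes}; a trivial string has one node. The
\emph{string complex} of $\omega$ has a summand $P_v$ for each node at $v$, and
its differential consists of the maps given by the homotopy letters. This
determines it up to shift.

A \emph{homotopy band} is a non-trivial closed walk which is cyclically
reduced, is not a proper power, and has equally many direct and inverse
homotopy letters when it is read cyclically. Choose one of these letters, and
an automorphism $\mu$ of a finite dimensional vector space $V$. The \emph{band
complex} $Y(\omega,\mu)$ has a summand $P_v\otimes V$ for each node. The chosen
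letter acts on $V$ by $\mu$, and the others act by the identity. To treat both
cases at once, we put $V=k$ and $\mu=1$ for a string.

\begin{theorem}[{\cite[Theorem 3]{BM}}]\label{thm:BM}
Choose representatives of the homotopy strings up to inversion, and of the
homotopy bands up to rotation and inversion. The shifts of the string
complexes, and of the band complexes $Y(\omega,J_n(\lambda))$ for Jordan blocks
$J_n(\lambda)$ with $n\ge1$ and $\lambda\ne0$, form a complete list of pairwise
non-isomorphic indecomposable objects of $\kbp$.
\end{theorem}

A \emph{port} of a string or band is a node together with one of the two places
of its vertex. So each node has two ports, $p$ and $\bar p$. A homotopy letter
joins two ports $p$ and $p'$ on the same thread, which we call
\emph{partners}. The one with the smaller place is a \emph{source} and the
other is a \emph{target}. No port is used by two letters, since these would
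either backtrack or combine to a longer subpath of the thread. Hence a string
has two \emph{free} ports, one at each end, and a band has none.

\subsection{Almost split triangles}
Let $\nu=D\Lambda\otimes_\Lambda-$. For $P=\bigoplus_i\Lambda e_i$ and a map
$\psi\colon P\to\nu P=\bigoplus_i(D\Lambda)e_i$, put
$\tr\psi=\sum_i\psi(e_i)_i(e_i)$. For $X$ in $\kbp$, Serre duality
$\Hom(X,\nu X)\cong D\End(X)$ is given by
$\langle\varepsilon,f\rangle=\sum_n\pm\tr(\varepsilon^nf^n)$, where the signs
depend only on $n$.

\begin{theorem}[{\cite[Section I.4]{Hap88}, \cite{Hap91}}]\label{thm:Happel}
Let $X$ be indecomposable in $\kbp$, and let $\varepsilon\colon X\to\nu X$ be
such that $\langle\varepsilon,-\rangle$ is non-zero and vanishes on
$\rad\End(X)$. Then
\[
\Sigma^{-1}\nu X\longrightarrow\Sigma^{-1}\cone(\varepsilon)\longrightarrow X
\stackrel{\varepsilon}{\longrightarrow}\nu X
\]
is an almost split triangle in $D^b(\operatorname{mod}\Lambda)$.
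\end{theorem}

The terms we find will all be isomorphic to objects of $\kbp$, so the triangles
are almost split in $\kbp$ as well.

\section{The Nakayama functor}\label{sec:nak}

In this section $X$ is one of the complexes in Theorem \ref{thm:BM}, with
string or band $\omega$. We find $\nu X$ and a morphism $\varepsilon$ as in
Theorem \ref{thm:Happel}.

For a thread $t$, let $N_t$ be the vector space with the places of $t$ as
basis. Let $M=\prod_t\End_k(N_t)$, with matrix units $E_{gh}$. We embed
$\Lambda$ in $M$ by sending $e_v$ to $E_{hh}+E_{\bar h\bar h}$, where $h$ and
$\bar h$ are the places of $v$, and the subpath from $h$ to $g$ to $E_{gh}$.
Then $\Lambda$ consists of the upper triangular matrices $z$ with
$z_{hh}=z_{\bar h\bar h}$ for all $h$, and $\rad\Lambda$ of the strictly upper
triangular ones.

The module $Me_v$ is the sum of the two columns $ME_{hh}$ and
$ME_{\bar h\bar h}$. Hence the complex $MX=M\otimes_\Lambda X$, which contains
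$X$, has one summand for each port:
\[
MX=\bigoplus_{p}N_p\otimes V ,
\]
where $N_p$ is a copy of $N_t$ for the thread $t$ of $p$. If $p$ is a source,
the differential maps $N_p\otimes V$ isomorphically onto $N_{p'}\otimes V$, by
$1\otimes1$ or $1\otimes\mu$. It kills all the other summands. So \emph{$MX$ is
the direct sum of a contractible complex and the stalk complexes $N_p$ of the
free ports.}

\begin{lemma}\label{lem:seq}
There is an exact sequence of complexes
\[
0\longrightarrow X\stackrel{\iota}{\longrightarrow}MX
\stackrel{\pi}{\longrightarrow}\nu X\longrightarrow0,
\]
in which $\iota$ is the inclusion followed by a sign on each summand
$N_p\otimes V$, and $\pi$ is induced by the trace form of $M$.
\end{lemma}

\begin{proof}
The map $M\to D\Lambda$ given by $m\mapsto\tr(m\,\cdot)$ is a surjection of
$\Lambda$-bimodules. Its kernel $K$ consists of the upper triangular matrices
$m$ with $m_{hh}=-m_{\bar h\bar h}$ for all $h$. Thus
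$Ke_v=\Lambda(E_{hh}-E_{\bar h\bar h})$, and $\ker\pi=K\otimes_\Lambda X$.

Travel along $\omega$. At a node of degree $n$, give the entering port the sign
$(-1)^n$ and the leaving port the sign $-(-1)^n$. Adjacent nodes have degrees
of different parity, so partners get the same sign. The signs therefore define
an automorphism of the complex $MX$. The two ports of a node get opposite
signs, so this automorphism carries $X$ onto $\ker\pi$.
\end{proof}

For a chain endomorphism $f$ of $X$, write the component
$N_p\otimes V\to N_q\otimes V$ of $M\otimes f$ as $1\otimes f_{qp}$, with
$f_{qp}\in\End_k(V)$. It is zero if $p$ and $q$ lie on different threads.

\begin{lemma}\label{lem:residue}
The map $f_{pp}$ is independent of $p$ and is a polynomial in $\mu$. Its
eigenvalue $\chi(f)$ defines an algebra homomorphism
$\chi\colon\End(X)\to k$.
\end{lemma}

\begin{proof}
The description of $\Lambda\subset M$ gives (a) below, and the equation $df=fd$
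in $MX$ gives (b).
\begin{enumerate}[(a)]
\item If $f_{qp}\neq0$, then the place of $p$ is at most the place of $q$. If
the places are equal, then $f_{qp}=f_{\bar q\bar p}$.
\item Let $f_{qp}\ne0$. If $q$ is a source then so is $p$, and if $p$ is a
target then so is $q$. In both cases $f_{q'p'}\ne0$.
\end{enumerate}
The same equation gives $f_{p'p'}=f_{pp}$ across each letter acting by the
identity. Since also $f_{pp}=f_{\bar p\bar p}$, all the $f_{pp}$ are equal. The
remaining letter of a band shows that they commute with the Jordan block $\mu$,
so they are polynomials in $\mu$.

Let $f'$ be a second chain endomorphism, and call $(p,q)$ \emph{linked} if
$f_{qp}\ne0$ and $f'_{pq}\ne0$. By (a), linked ports have the same place, and
$(\bar p,\bar q)$ is linked too. By (b), either both ports are free, or both
have partners and $(p',q')$ is linked. Repeating this, we find that $\omega$
reads the same from $p$ as from $q$, in both directions. If $p\neq q$, then
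$\omega$ is invariant under a reflection or, in the case of a band, a
non-trivial rotation. The first is impossible because $\omega$ is reduced, and
the second because a band is not a proper power. Hence
\[
(f'f)_{pp}=\sum_qf'_{pq}f_{qp}=f'_{pp}f_{pp},
\]
and $\chi$ is an algebra homomorphism on chain maps. It vanishes on
null-homotopic maps, since the entries of $d$ lie in $\rad\Lambda$.
\end{proof}

Let $\varphi$ be a projection of $V$ onto the line of eigenvectors of $\mu$.
For a port $p$, let $u_p\colon X\to MX$ be the inclusion, followed by the
projection onto $N_p\otimes V$ and by $1\otimes\varphi$. This map has degree
zero, but need not be a chain map.

\begin{proposition}\label{prop:eps}
For every port $p$, the map $\varepsilon=\pi u_p\colon X\to\nu X$ is a chain
map satisfying the hypothesis of Theorem \ref{thm:Happel}.
\end{proposition}

\begin{proof}
Both $du_p$ and $u_pd$ take values in $(\rad\Lambda)X\subseteq\ker\pi$, so
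$d\varepsilon=0=\varepsilon d$. From the definition of $\pi$ we get
$\langle\varepsilon,f\rangle=\pm\tr(\varphi f_{pp})=\pm\chi(f)$. The kernel of
$\chi$ is the radical of the local algebra $\End(X)$.
\end{proof}

\section{Almost split triangles for string complexes}\label{sec:strings}

In this section we index the string complexes by pairs of threads in the
universal cover of $Q$. We also allow a uniserial module at each end of a
string, which makes it easy to compute the cones we need.

A thread $t$ with places $h_1<\dots<h_m$ has $m+1$ \emph{gaps}, lying below,
between and above its places. Write $h^-$ and $h^+$ for the gaps just below and
just above $h$, and $t_{\min}$ and $t_{\max}$ for the extreme gaps. For a gap
$c$, let $U_c$ be the $\Lambda$-submodule of $N_t$ spanned by the places below
$c$. Projecting $P_h\subset M$ onto the column $h$ gives an exact sequence
\begin{equation}\label{eq:ses}
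0\longrightarrow U_{\bar h^-}\longrightarrow P_h\longrightarrow U_{h^+}
\longrightarrow0 .
\end{equation}
The maps in these sequences form a chain for each thread,
\begin{equation}\label{eq:chain}
0=U_{t_{\min}}\to P_{h_1}\to U_{h_1^+}\to P_{h_2}\to U_{h_2^+}\to\dots\to
P_{h_m}\to U_{t_{\max}}=N_t ,
\end{equation}
in which the composite $P_g\to P_h$ is the map given by the subpath from $h$ to
$g$.

Let $\Qt$ be the universal cover of the underlying graph of $Q$. It is a tree,
on which the free group $\Pi=\pi_1(Q)$ acts freely. The threads of $Q$ lift to
threads of $\Qt$, together with their places, gaps and chains. Every arrow of
$\Qt$ lies on one thread and every vertex on two. Let $G$ be the graph whose
vertices are the threads of $\Qt$, with one edge for each vertex of $\Qt$,
joining the two threads through it. It is obtained from $\Qt$ by stretching
each vertex to an edge and contracting each thread, so it is a tree.

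Let $c\neq c'$ be gaps in $\Qt$, and let $w_1,\dots,w_n$ be the edges of the
geodesic in $G$ from the thread of $c$ to the thread of $c'$. In the list
\[
U_c,\ P_{w_1},\ \dots,\ P_{w_n},\ U_{c'},
\]
any two consecutive terms occupy different positions in the chain
\eqref{eq:chain} of the thread between them. Join them by the composite map in
that chain. Put $U_c$ in degree $0$, even if it is the zero module, and let
each map raise the degree by one. Two composable maps have composite zero by
\eqref{eq:ses}, so we get a complex $X(c,c')$. It agrees with $X(c',c)$ up to
shift. We set $X(c,c)=0$.

For threads $a$ and $b$ of $\Qt$, write $X(a,b)=X(a_{\min},b_{\min})$. If
$a\ne b$, this is the string complex of the shortest walk in $\Qt$ from $a$ to
$b$, with the node on $a$ in degree $1$. Conversely, a lift of a homotopy
string arises in this way from a unique unordered pair, namely the threads of
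its two free ports. By Theorem \ref{thm:BM}:
\begin{equation}\label{eq:param}
\parbox{0.85\textwidth}{\emph{Up to shift, the isomorphism classes of string
complexes correspond bijectively to the $\Pi$-orbits of unordered pairs
$\{a,b\}$ of distinct threads of $\Qt$.}}
\end{equation}

\begin{lemma}\label{lem:slide}
For every place $h$ and every gap $c$ in $\Qt$, there are isomorphisms
$X(c,h^+)\cong X(c,\bar h^-)$ and $X(h^+,c)\cong X(\bar h^-,c)[-1]$ in the
derived category.
\end{lemma}

\begin{proof}
If $c$ is $h^+$ or $\bar h^-$, all four complexes are acyclic by
\eqref{eq:ses}. Assume that it is neither. Exactly one of $X(c,h^+)$ and
$X(c,\bar h^-)$ has the edge $\{h,\bar h\}$ of $G$ in its geodesic. Let $Z$ be
the term preceding the corresponding projective $P_h$. Then the two complexes
agree up to $Z$, and they end in one of the following two ways:
\[
\begin{array}{l|l}
X(c,h^+) & X(c,\bar h^-)\\ \hline
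\cdots Z\text{ --- }P_h\to U_{h^+} & \cdots Z\text{ --- }U_{\bar h^-}\\
\cdots Z\text{ --- }U_{h^+} & \cdots Z\text{ --- }P_h\leftarrow U_{\bar h^-}
\end{array}
\]
In each row the two maps marked --- point the same way, because a place and a
neighbouring gap are adjacent in \eqref{eq:chain}. In the first row, the
injection in \eqref{eq:ses} makes $X(c,\bar h^-)$ a subcomplex of $X(c,h^+)$
with acyclic quotient. In the second row, the surjection in \eqref{eq:ses}
makes $X(c,h^+)$ a quotient of $X(c,\bar h^-)$ by an acyclic subcomplex. This
proves the first isomorphism. In both rows $U_{\bar h^-}$ lies one degree below
$U_{h^+}$, which gives the second.
\end{proof}

Consider the simple cycle $C$ in the underlying graph of $Q$ which passes
through
\[
v_0,\,A_1,\,v_1,\,\dots,\,A_x,\,v_x,\,v_{x+1},\,\dots,\,v_r
\]
and returns to $v_0$ along $\beta_s^{-1},\dots,\beta_1^{-1}$. It runs backwards
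through each of the threads $t_0,\dots,t_{r-1}$, in this cyclic order. The
preimage of $C$ in $\Qt$ is a disjoint union of doubly infinite walks, the
lifts of $C$. A lift $a$ of $t_i$, where $0\le i<r$, lies on one of them. Let
$\rho a$ be the lift of $t_{i+1}$ which follows $a$ there, and put
\[
\delta(a)=1\ \text{ if } i<x,\qquad \delta(a)=0\ \text{ if } i\ge x .
\]
Exchanging the two sides of $Q$ gives a cycle $C'$, and defines $\rho$ and
$\delta$ on the lifts of the $t'_j$. Then $\rho$ is a permutation of the
threads of $\Qt$ which commutes with $\Pi$.

\begin{lemma}\label{lem:rho}
For every thread $a$ and every gap $c$ in $\Qt$, we have
\[
X(c,a_{\max})\cong X(c,(\rho a)_{\min})\quad\text{and}\quad
X(a_{\max},c)[2]\cong X((\rho a)_{\min},c)[\delta(a)] .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $a$ lifts $t_i$. We have $a_{\max}=h^+$, where
$h$ is the place of the first vertex of $a$. If $i<x$, this vertex lifts
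$A_{i+1}$ and is the last vertex of $\rho a$. So $\bar h^-=(\rho a)_{\min}$,
and we apply Lemma \ref{lem:slide} once. If $i\ge x$, the vertex lifts $v_i$,
and $\bar h$ lies on a lift of $t'_0$. Then $\bar h^-=g^+$, where $g$ is the
place of the next vertex of that thread. This vertex lifts $v_{i+1}$ and is the
last vertex of $\rho a$. So $\bar g^-=(\rho a)_{\min}$, and we apply Lemma
\ref{lem:slide} twice.
\end{proof}

\begin{proposition}\label{prop:string}
For threads $a\neq b$ of $\Qt$, the almost split triangle ending in $X(a,b)$
has the form
\[
X(\rho a,\rho b)[\delta(a)]\longrightarrow
X(\rho a,b)[\delta(a)]\oplus X(a,\rho b)\longrightarrow X(a,b)\longrightarrow .
\]
\end{proposition}

\begin{proof}
Let $X=X(a,b)$, with free ports $p$ on $a$ and $q$ on $b$. The stalk complexes
$N_p$ and $N_q$ are direct summands of $MX$ with a contractible complement. So
$u_p\colon X\to N_p$ and $u_q\colon X\to N_q$ are chain maps, and Lemma
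\ref{lem:seq} identifies $\nu X$ with the cone of
$(u_p,u_q)\colon X\to N_p\oplus N_q$. Up to sign, $\varepsilon=\pi u_p$ becomes
the map from $X$ into this cone given by $(u_p,0)$. Therefore
\[
\cone(\varepsilon)\cong\cone\left(
\begin{pmatrix}u_p&u_p\\0&u_q\end{pmatrix}\colon X\oplus X\to N_p\oplus N_q
\right)\cong\cone(u_p)\oplus\cone(u_q),
\]
as one sees by subtracting the first column from the second.

The complex $\Sigma^{-1}\cone(u_p)$ is obtained from $X$ by attaching
$N_p=U_{a_{\max}}$ in degree $2$, and similarly at the other end. The signs of
the maps do not affect the isomorphism class, as the terms are arranged along a
path. Lemma \ref{lem:rho} now gives
\begin{align*}
\Sigma^{-1}\cone(u_p)&\cong X(a_{\max},b_{\min})[2]
   \cong X(\rho a,b)[\delta(a)],\\
\Sigma^{-1}\cone(u_q)&\cong X(a_{\min},b_{\max})\cong X(a,\rho b),\\
\Sigma^{-1}\nu X&\cong X(a_{\max},b_{\max})[2]
   \cong X(\rho a,\rho b)[\delta(a)].
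\end{align*}
We conclude by Proposition \ref{prop:eps} and Theorem \ref{thm:Happel}.
\end{proof}

\section{Classification of the AR-components}\label{sec:class}

In this section we prove Theorem \ref{thm:main}. We call a $\rho$-orbit $L$ of
threads of $\Qt$ a \emph{line}, and write $|L|$ for the lift of $C$ or $C'$
along which it runs. There are two $\Pi$-orbits of lines, one over $C$ and one
over $C'$.

Given threads $a$ and $b$, define integers $m_i$ by $m_0=0$ and
$m_{i+1}=m_i+\delta(\rho^ia)$, and put
\[
X_{i,j}=X(\rho^ia,\rho^jb)[m_i]\qquad(i,j\in\mathbb Z).
\]
By Proposition \ref{prop:string}, the almost split triangle ending in a
non-zero $X_{i,j}$ is
\begin{equation}\label{eq:mesh}
X_{i+1,j+1}\longrightarrow X_{i+1,j}\oplus X_{i,j+1}\longrightarrow X_{i,j}
\longrightarrow .
\end{equation}
It remains to decide, using \eqref{eq:param}, which of the $X_{i,j}$ are
isomorphic.

\subsection{Characteristic components containing string complexes}
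We begin with pairs of threads on the same line. By symmetry, it is enough to
treat the lines over $C$.

\begin{proposition}\label{prop:same}
The shifts of the complexes $X(a,b)$, where $a\ne b$ lie on a common line over
$C$, form the components in Theorem \ref{thm:main}(ii).
\end{proposition}

\begin{proof}
Define the $X_{i,j}$ with both threads equal to one fixed lift of $t_0$. Every
complex in the statement is a shift of some $X_{i,j}$ with $i<j$. Since
$X_{i,i}=0$, the triangles \eqref{eq:mesh} show that the $X_{i,j}$ with $i<j$
form a component, which is a quotient of $\zainf$.

The stabilizer of the line in $\Pi$ is generated by an element acting on it as
$\rho^r$. So by \eqref{eq:param}, two of these complexes agree up to shift
exactly when their indices differ by a multiple of $(r,r)$. As
$m_{i+r}=m_i+x$, we have
\[
\tau^rX_{i,j}=X_{i+r,j+r}\cong X_{i,j}[x].
\]
If $x=0$, the component is thus a tube of rank $r=y$. If $x>0$, the $X_{i,j}$
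are pairwise non-isomorphic, and the component is $\zainf$. It is preserved by
$[m]$ exactly when $x$ divides $m$, so it has $x$ different shifts.
\end{proof}

\subsection{The $\zainfinf$-components}
Now let $a$ and $b$ lie on different lines $L$ and $L'$. No $X_{i,j}$ is zero,
so by \eqref{eq:mesh} they form a component $\Gamma(L,L')$ which is a quotient
of $\zainfinf$. By \eqref{eq:param}, these components correspond, up to shift,
bijectively to the $\Pi$-orbits of unordered pairs $\{L,L'\}$. Moreover, if the
stabilizer of $\{L,L'\}$ in $\Pi$ is trivial, then no two of the $X_{i,j}$
agree up to shift, and $\Gamma(L,L')$ is $\zainfinf$.

\begin{proposition}\label{prop:different}
The shifts of the components $\Gamma(L,L')$ are the components in Theorem
\ref{thm:main}(iv) and (v).
\end{proposition}

\begin{proof}
Assume first that $x+x'>0$. We need three facts about the cycles.
\begin{itemize}
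\item Every base vertex lies on both $C$ and $C'$. In $\Qt$, the two threads
through such a vertex belong to the two lines through it.
\item A plain arrow lies on both cycles, and an arrow of a triangle lies on
exactly one.
\item A vertex $A_i$ or $A'_j$ lies on exactly one of the cycles, together with
both of its arrows.
\end{itemize}
So the connected components of $C\cap C'$ are the vertices lying on two
triangles and, if $y+y'>0$, the simple walk $W$ formed by the plain arrows.

\emph{Suppose that $|L|$ and $|L'|$ meet.} Then one lies over $C$ and the other
over $C'$. Their intersection is connected, since $\Qt$ is a tree. Hence it is
a lift of a connected component of $C\cap C'$, that is, of a trivial central
homotopy string or of $W$. Conversely, each such lift is the intersection of
exactly one pair.

\emph{Suppose that $|L|$ and $|L'|$ are disjoint,} and consider the shortest
walk from $|L|$ to $|L'|$. Its first arrow is not in $|L|$. By the facts above,
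it starts in a base vertex, and this arrow belongs to a triangle. The same
holds at the other end, so the walk is a lift of a non-trivial central homotopy
string. Conversely, take a lift of such a string. Exactly one line passes
through its starting vertex and avoids its first arrow, and likewise at the
other end. As $\Qt$ is a tree, these two lines are disjoint, and the lift is
the shortest walk between them.

Thus the $\Pi$-orbits of pairs $\{L,L'\}$ correspond bijectively to the central
homotopy strings up to inversion, together with $W$ if $y+y'>0$. In each case
the stabilizer of $\{L,L'\}$ preserves a finite non-empty subtree of $\Qt$. It
is therefore finite, hence trivial, and $\Gamma(L,L')$ is $\zainfinf$.

Next we locate the complexes named in the theorem. Let a non-trivial central
string join $|L|$ to $|L'|$. The thread containing its first arrow does not
belong to $L$, so the other thread through the starting vertex does. This is
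the thread of the free port. The same holds at the other end, so the string
complex lies in $\Gamma(L,L')$ up to shift. If $|L|$ and $|L'|$ meet, then the
stalk complex of every common vertex lies in $\Gamma(L,L')$ up to shift, by the
first fact.

Let $\alpha_{i+1}$ be plain, and let $a$ and $b$ be lifts of $t_i$ and $t'_0$
meeting in a lift of $v_i$. Then $X(a,b)=P_{v_i}[1]$,
$X(\rho a,b)=P_{v_{i+1}}[1]$ and $\delta(a)=0$. So Proposition
\ref{prop:string} gives an irreducible map $P_{v_{i+1}}\to P_{v_i}$, and
similarly for a plain $\beta_j$. Hence the stalk complexes of all vertices of
$W$ in a common degree lie in one component.

Finally, let $x=x'=0$. There are no central strings. There are only two lines,
and they run along $\Qt$ in opposite directions. A generator of $\Pi$ acts as
$\rho^r$ on one and as $\rho^{-s}$ on the other, and $\delta=0$. So we get one
component up to shift, namely the quotient of $\zainfinf$ by
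$X_{i,j}\cong X_{i+r,j-s}$. By the previous paragraph, it contains all the
indecomposable projectives in a common degree.
\end{proof}

\subsection{Characteristic components containing band complexes}
Fix a homotopy band $\omega$ and $\lambda\ne0$. Put
$Y_n=Y(\omega,J_n(\lambda))$ for $n\geq 1$, and $Y_0=0$.

\begin{proposition}\label{prop:band}
The almost split triangle ending in $Y_n$ has the form
\[
Y_n\longrightarrow Y_{n-1}\oplus Y_{n+1}\longrightarrow Y_n\longrightarrow .
\]
Hence the $Y_n$ form a homogeneous tube.
\end{proposition}

\begin{proof}
Let $X=Y_n$ and $\mu=J_n(\lambda)$. Let $\sigma$ be the homotopy letter which
carries $\mu$, and let $p$ be its source. Since $MX$ is contractible, the
connecting morphism $\nu X\to\Sigma X$ of Lemma \ref{lem:seq} is an
isomorphism. Up to sign, its composite with $\varepsilon=\pi u_p$ is
represented by $\iota^{-1}(du_p-u_pd)$. Here $u_pd=0$, because $p$ is not a
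target, and $du_p$ has the single component
$\sigma\otimes\mu\varphi=\lambda\,\sigma\otimes\varphi$. So
$\Sigma^{-1}\nu X\cong X$, and
\[
\Sigma^{-1}\cone(\varepsilon)\cong Y(\omega,\widehat\mu),\qquad
\widehat\mu=\begin{pmatrix}\mu&\pm\lambda\varphi\\0&\mu\end{pmatrix}.
\]
Put $T=\mu-\lambda$. From $T\varphi=0$ and $\varphi T^{n-1}=T^{n-1}\neq0$ we
get $(\widehat\mu-\lambda)^n\ne0$ and $(\widehat\mu-\lambda)^{n+1}=0$. The
kernel of $\widehat\mu-\lambda$ has dimension at most two, so there are at most
two Jordan blocks. Their sizes must be $n+1$ and $n-1$. Now apply Proposition
\ref{prop:eps} and Theorem \ref{thm:Happel}.
\end{proof}

\subsection{Summary}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:BM}, every indecomposable object is a shift of a band
complex or of a string complex. The band complexes give (i), by Proposition
\ref{prop:band} and Theorem \ref{thm:BM}. A string complex is a shift of some
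$X(a,b)$. If $a$ and $b$ lie on the same line, we obtain (ii) and (iii) from
Proposition \ref{prop:same} and its mirror image. If they lie on different
lines, we obtain (iv) and (v) from Proposition \ref{prop:different}. The five
classes are disjoint by Theorem \ref{thm:BM} and \eqref{eq:param}.
\end{proof}

\section{Example}\label{sec:example}

We take $(x,y,x',y')=(3,2,2,4)$, the running example of \cite{AG}. In the
notation of the proof of Proposition \ref{prop:same}, the edge of a
$\zainf$-component consists of the complexes $X_{i,i+1}$. For $i=0,\dots,5$
they are
\[
P_{A_1}[1],\quad P_{A_2}[2],\quad P_{A_3}[3],\quad
(P_{v_4}\to P_{v_3}),\quad(P_{v_5}\to P_{v_4}),\quad P_{A_1}[4],
\]
where the two-term complexes lie in degrees $3$ and $4$. Each is the translate
of the one before it, and $\tau^5=[3]$.

The arrow $\alpha_1$ is a central homotopy string. Its free ports lie on lifts
$a$ of $t_0$ and $b$ of $t_1$, which belong to two disjoint lines over $C$.
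Proposition \ref{prop:string} gives
\[
\tau(P_{v_1}\to P_{v_0})=(P_{v_1}\to P_{v_0}\oplus P_{A_2}\to P_{A_1}).
\]
The middle term of the almost split triangle is the sum of
$(P_{v_1}\to P_{v_0}\to P_{A_1})$ and $(P_{v_1}\to P_{v_0}\oplus P_{A_2})$. In
all four complexes, $P_{v_1}$ lies in degree $0$.

\begin{thebibliography}{99}

\bibitem{AG} K.~K. Arnesen and Y.~Grimeland, \emph{The Auslander-Reiten
components of $\kbp$ for a cluster-tilted algebra of type $\widetilde A$},
arXiv:1306.5933.

\bibitem{ALP} K.~K. Arnesen, R.~Laking and D.~Pauksztello, \emph{Morphisms
between indecomposable complexes in the bounded derived category of a gentle
algebra}, J. Algebra 467 (2016), 1--46.

\bibitem{ABCP} I.~Assem, T.~Br\"ustle, G.~Charbonneau-Jodoin and P.-G.
Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra
Number Theory 4 (2010), 201--229.

\bibitem{AAG} D.~Avella-Alaminos and C.~Geiss, \emph{Combinatorial derived
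invariants for gentle algebras}, J. Pure Appl. Algebra 212 (2008), 228--243.

\bibitem{Bas} J.~Bastian, \emph{Mutation classes of $\widetilde A_n$-quivers
and derived equivalence classification of cluster tilted algebras of type
$\widetilde A_n$}, Algebra Number Theory 5 (2011), 567--594.

\bibitem{BM} V.~Bekkert and H.~A. Merklen, \emph{Indecomposables in derived
categories of gentle algebras}, Algebr. Represent. Theory 6 (2003), 285--302.

\bibitem{Bob} G.~Bobi\'nski, \emph{The almost split triangles for perfect
complexes over gentle algebras}, J. Pure Appl. Algebra 215 (2011), 642--654.

\bibitem{BrD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi-Yau structures},
Compos. Math. 155 (2019), 372--412.

\bibitem{BD} I.~Burban and Yu.~Drozd, \emph{On the derived categories of gentle
and skew-gentle algebras: homological algebra and matrix problems},
arXiv:1706.08358.

\bibitem{CPS} \.I.~\c{C}anak\c{c}\i, D.~Pauksztello and S.~Schroll,
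\emph{Mapping cones in the bounded derived category of a gentle algebra}, J.
Algebra 530 (2019), 163--194.

\bibitem{CB} W.~W. Crawley-Boevey, \emph{Maps between representations of
zero-relation algebras}, J. Algebra 126 (1989), 259--263.

\bibitem{Gne} W.~Gnedin, \emph{Derived invariants of gentle orders},
arXiv:2502.14852.

\bibitem{Hap88} D.~Happel, \emph{Triangulated categories in the representation
theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser.
119, Cambridge University Press, 1988.

\bibitem{Hap91} D.~Happel, \emph{Auslander-Reiten triangles in derived
categories of finite-dimensional algebras}, Proc. Amer. Math. Soc. 112 (1991),
641--648.

\bibitem{JM} J.~A. Jim\'enez Gonz\'alez and A.~Mr\'oz, \emph{A graph theoretic
model for the derived categories of gentle algebras and their homological
bilinear forms}, arXiv:2407.04817.

\bibitem{OPS} S.~Opper, P.-G. Plamondon and S.~Schroll, \emph{A geometric model
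for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{Sch} S.~Schroll, \emph{Trivial extensions of gentle algebras and
Brauer graph algebras}, J. Algebra 444 (2015), 183--200.

\end{thebibliography}

\end{document}
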